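\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\def\GL{\operatorname{GL}}
\def\EH{\widehat{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\title[Multiple commutators: a short proof]{Multiple commutators of
elementary subgroups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vavilov and Zhang proved that, over an arbitrary associative ring $R$,
every multiple commutator of elementary subgroups of $\GL(n,R)$,
$n\ge 4$, is a double commutator of such subgroups. Their proof rests on
a generation theorem for double commutators and on explicit congruences
between the generators. We give a short self-contained proof that needs
neither. It traps each multiple commutator between an elementary subgroup
and a slightly larger group generated by $2\times 2$ blocks. One
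additional lemma extends the theorem to $n=3$, which solves a problem
posed by Vavilov and Zhang.
\end{abstract}

\maketitle


\section{Introduction}

In the present paper we give a short proof of the multiple commutator
formula of Nikolai Vavilov and Zuhong Zhang, \cite{VZ2}, Theorem~1. For
two-sided ideals $I_1,\ldots,I_m$ of an arbitrary associative ring $R$,
and for $n\ge 4$, this formula reads
$$ [\![E(n,I_1),\ldots,E(n,I_m)]\!]=
[E(n,I_1\circ\ldots\circ I_s),E(n,I_{s+1}\circ\ldots\circ I_m)]. $$
Here $A\circ B=AB+BA$, the brackets on the left are placed in any way,
and the outermost commutator separates the first $s$ factors from the
others. We also prove the formula for $n=3$. This is \cite{VZ2},
Problem~1, which is taken up again in \cite{VZ3}, \S~11. We have found no
solution of it in the literature.
\par
The study of mutual commutators of relative subgroups began with Hyman
Bass, Alec Mason and Wilson Stothers \cite{Bass,MS}. For quasi-finite
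rings and $n\ge 3$, multiple commutator formulas were obtained by Roozbeh
Hazrat, Alexei Stepanov, Vavilov and Zhang, see \cite{HZ,HSVZ,HVZ}. These
works use the standard commutator formulas, which are not available over
general rings \cite{Gerasimov}.
\par
The proof for arbitrary rings in \cite{VZ2} starts from a generating set
of $[E(n,R,A),E(n,R,B)]$, the main result of \cite{VZ1}, which in turn
builds on \cite{HZ}. It then computes with the explicit matrices of the
generators $y_{ij}(a,b)=[t_{ij}(a),t_{ji}(b)]$, establishes a congruence
that moves them from one position to another, and treats triple and
quadruple commutators separately. The same scheme is followed for unitary
groups in \cite{VZ5}.
\par
Our point is that the particular form of $y_{ij}(a,b)$ is irrelevant. It
only matters that this matrix differs from the identity in a $2\times 2$
block, by entries from $A\circ B$. So we introduce the group $\EH(n,A)$
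generated by \emph{all} such blocks of level $A$ in $E(n,R)$, and show
that for $n\ge 4$
\begin{equation}\label{chain}
E(n,A\circ B)\le [E(n,A),E(n,B)]=[\EH(n,A),\EH(n,B)]\le\EH(n,A\circ B).
\end{equation}
Thus the property of lying between $E(n,A)$ and $\EH(n,A)$, for some $A$,
passes to commutators, and the formula follows at once. No generators of
the double commutator have to be found, and blocks are moved simply by
conjugation with signed permutation matrices.
\par
Several ingredients are not new. Lemma~\ref{matrix} is the familiar
action of a Levi subgroup on unipotent radicals, compare \cite{VZ3},
Lemma~10. Lemma~\ref{conj} is a form of the Stein--Tits--Vaserstein lemma
\cite{Vaserstein}, and the first inclusion in Lemma~\ref{level} is a
standard level computation, see \cite{HVZ}. The centrality argument in
Lemma~\ref{central} is the one applied to $y_{ij}(a,b)$ in \cite{VZ1},
Lemma~3. The closest earlier result to our Lemma~\ref{mixed} is the
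formula $[\GL(n-1,R,A),E(n,R,B)]=[E(n,A),E(n,B)]$ of \cite{VZ3},
Theorem~5, from which it could be deduced. The splitting of a transvection
in our proof of that lemma, and the use of two disjoint positions when
$n\ge 4$, both come from \cite{VZ2}, \S~6. Our contribution is the
reduction to \eqref{chain}, the resulting short proof, and the case
$n=3$. All the lemmas are proved below from the definitions.
\par
The paper is organised as follows. Notation is fixed in \S\S~2--3, where
we also prove two basic lemmas on blocks. In \S~4 we state the theorem and
deduce it from the two halves of \eqref{chain}, which are proved in
\S~5 and \S~6. This completes the proof for $n\ge 4$. The case $n=3$ is
settled in \S~7, and \S~8 contains some consequences and a problem.


\section{Multiple commutators}

For elements of a group $G$ we write ${}^xy=xyx^{-1}$ and
$[x,y]=xyx^{-1}y^{-1}$, so that
\begin{equation}\label{mult}
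[x,yz]=[x,y]\cdot{}^y[x,z],\qquad [xy,z]={}^x[y,z]\cdot[x,z].
\end{equation}
For subgroups $F,H\le G$, the group $[F,H]=[H,F]$ is generated by all
$[f,h]$ with $f\in F$, $h\in H$. Let $N\unlhd G$. The following two facts
are evident in $G/N$.
\par\smallskip
(C1) If $F=\langle X\rangle$, $H=\langle Y\rangle$, and $[x,y]\in N$ for
all $x\in X$, $y\in Y$, then $[F,H]\le N$.
\par\smallskip
(C2) If $F\unlhd G$, then the centraliser of $F$ modulo $N$, that is, the
set of all $g\in G$ such that $[f,g]\in N$ for every $f\in F$, is a normal
subgroup of $G$.
\par\smallskip
As in \cite{VZ2}, the symbol $[\![H_1,\ldots,H_m]\!]$ stands for an
iterated commutator of the subgroups $H_1,\ldots,H_m$, taken in this
order, with some fixed placement of brackets. For $m=1$ it is $H_1$. For
$m\ge 2$ it has the form
$$ \big[\,[\![H_1,\ldots,H_s]\!],\,[\![H_{s+1},\ldots,H_m]\!]\,\big], $$
and $s$ is called its \emph{cut point}.


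\section{Relative subgroups}

Throughout, $R$ is an associative ring with $1$, $n\ge 3$, and $A,B,C,D$
are two-sided ideals of $R$. We put $A\circ B=AB+BA$, and note that
$A\circ R=A$. Let $e$ be the identity matrix and $e_{ij}$ the matrix
units. The transvections $t_{ij}(a)=e+ae_{ij}$, $i\neq j$, are additive in
$a$ and satisfy
$$ [t_{ih}(a),t_{hj}(b)]=t_{ij}(ab)\qquad
\text{for distinct } i,j,h. $$
The group $E(n,A)$ is generated by all $t_{ij}(a)$ with $a\in A$. From now
on $G=E(n,R)$, and ``normal'' means normal in $G$. The normal closure of
$E(n,A)$ is denoted by $E(n,R,A)$.
\par
For $i\neq j$, let the \emph{block subgroup} $L_{ij}(A)=L_{ji}(A)$ consist
of those $g\in G$ for which the entries of $g-e$ lie in $A$ and vanish
outside the positions $(i,i)$, $(i,j)$, $(j,i)$, $(j,j)$. It is the kernel
of reduction modulo $A$ on $L_{ij}(R)$, so it is normalised by
$L_{ij}(R)$. Set
$$ \EH(n,A)=\big\langle L_{ij}(A),\ 1\le i\neq j\le n\big\rangle. $$

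\begin{lemma}\label{matrix}
If $g\in L_{ij}(A)$, $b\in B$ and $\{k,l\}\neq\{i,j\}$, then
$$ [g,t_{kl}(b)]\in E(n,A\circ B). $$
\end{lemma}

\begin{proof}
At least one of $k,l$ lies outside $\{i,j\}$, and the row and the column
of $g^{\pm1}$ with that index are those of $e$. Hence
$$ [g,t_{kl}(b)]=
\begin{cases}
e+(g-e)\,be_{kl}, & l\notin\{i,j\},\\
e+be_{kl}\,(g^{-1}-e), & k\notin\{i,j\}.
\end{cases} $$
The first matrix has the form $t_{il}(*)t_{jl}(*)$ with parameters in
$AB$. The second has the form $t_{ki}(*)t_{kj}(*)$ with parameters in
$BA$.
\end{proof}

\begin{lemma}\label{conj}
The group $E(n,R,A)$ is generated by the elements ${}^xt_{ij}(a)$, where
$i\neq j$, $a\in A$ and $x\in L_{ij}(R)$. In particular,
$E(n,R,A)\le\EH(n,A)$.
\end{lemma}

\begin{proof}
These elements generate a group $H$ with $E(n,A)\le H\le E(n,R,A)$, so it
is enough to see that $H$ is normal. Let $z={}^xt_{ij}(a)\in L_{ij}(A)$ be
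one of them, and let $t=t_{kl}(r)$, $r\in R$. If $\{k,l\}=\{i,j\}$, then
${}^tz$ is again one of them. Otherwise ${}^tz=[t,z]z\in E(n,A)z$ by
Lemma~\ref{matrix}.
\end{proof}


\section{Main theorem}

The theorem of \cite{VZ2} is the case $H_i=E(n,I_i)$ of the following
statement.

\begin{theorem}\label{main}
Let $I_1,\ldots,I_m$, $m\ge 2$, be two-sided ideals of an associative ring
$R$ with $1$, let $n\ge 4$, and let $H_i$ be subgroups such that
$E(n,I_i)\le H_i\le E(n,R,I_i)$. For every placement of brackets with cut
point $s$,
$$ [\![H_1,\ldots,H_m]\!]=
[E(n,I_1\circ\ldots\circ I_s),E(n,I_{s+1}\circ\ldots\circ I_m)]. $$
The products of ideals are bracketed in the same way as the corresponding
subgroups.
\end{theorem}

We deduce it from two lemmas, whose proofs are given in the next two
sections.

\begin{lemma}\label{level}
For $n\ge 3$ the group $[E(n,A),E(n,B)]$ is normal, and
$$ E(n,R,A\circ B)\le [E(n,A),E(n,B)]\le\EH(n,A\circ B). $$
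\end{lemma}

\begin{lemma}\label{hats}
For $n\ge 4$ one has $[\EH(n,A),\EH(n,B)]=[E(n,A),E(n,B)]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $H=[\![H_1,\ldots,H_m]\!]$ and $I=I_1\circ\ldots\circ I_m$. We prove
the formula by induction on $m$, together with the inclusions
\begin{equation}\label{sandwich}
E(n,I)\le H\le\EH(n,I).
\end{equation}
For $m=1$ these inclusions hold by Lemma~\ref{conj}. For $m\ge 2$ write
$H=[H',H'']$ and $I=A\circ B$ according to the cut point. By
\eqref{sandwich} for $H'$ and $H''$, and by Lemma~\ref{hats},
$$ [E(n,A),E(n,B)]\le H\le[\EH(n,A),\EH(n,B)]=[E(n,A),E(n,B)]. $$
This is the required formula, and Lemma~\ref{level} now gives
\eqref{sandwich} for $H$.
\end{proof}


\section{Blocks modulo $E(n,R,A)$}

\begin{lemma}\label{central}
The group $\EH(n,A)$ is central in $G$ modulo $E(n,R,A)$. Hence every
subgroup between $E(n,R,A)$ and $\EH(n,A)$ is normal. Moreover, for each
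fixed pair $i\neq j$,
$$ \EH(n,A)=E(n,R,A)\,L_{ij}(A). $$
\end{lemma}

\begin{proof}
The transvections $t_{kl}(r)$ with $\{k,l\}\neq\{i,j\}$ generate $G$,
since $t_{ij}(r)=[t_{ih}(r),t_{hj}(1)]$ for $h\neq i,j$, and likewise for
$t_{ji}(r)$. So $L_{ij}(A)$ is central modulo $E(n,R,A)$ by
Lemma~\ref{matrix}. The signed permutation matrices
$t_{kl}(1)t_{lk}(-1)t_{kl}(1)\in G$ realise all transpositions of indices,
so the subgroups $L_{ij}(A)$ are conjugate in $G$. Their images in
$G/E(n,R,A)$ are conjugate and central, and therefore coincide.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{level}]
Let $a\in A$, $b\in B$ and $x\in L_{ij}(R)$, and take $h\neq i,j$. By
Lemma~\ref{matrix}, ${}^xt_{ih}(a)\in E(n,A)$ and
${}^xt_{hj}(b)\in E(n,B)$. Thus
$$ {}^xt_{ij}(ab)=[{}^xt_{ih}(a),{}^xt_{hj}(b)]\in[E(n,A),E(n,B)], $$
and the same holds for ${}^xt_{ij}(ba)$ by symmetry. The elements $ab$ and
$ba$ generate $A\circ B$ additively, so Lemma~\ref{conj} gives the first
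inclusion.
\par
The group $\EH(n,A\circ B)$ is normal by Lemma~\ref{central}. By (C1), for
the second inclusion it suffices to check that it contains each
$[t_{ij}(a),t_{kl}(b)]$. If $\{k,l\}\neq\{i,j\}$, this follows from
Lemma~\ref{matrix}. If $\{k,l\}=\{i,j\}$, the two transvections lie in
$L_{ij}(R)$, and their reductions modulo $A\circ B$ commute, so their
commutator lies in $L_{ij}(A\circ B)$. Normality of $[E(n,A),E(n,B)]$ now
follows from Lemma~\ref{central}.
\end{proof}


\section{Commutators of blocks}

In this section and the next, $N=[E(n,A),E(n,B)]$. By Lemma~\ref{level}
this group is normal and contains $E(n,A\circ B)$. The sign $\equiv$
denotes congruence modulo $N$.

\begin{lemma}\label{mixed}
For $n\ge 3$ one has $[\EH(n,A),E(n,R,B)]=[E(n,A),E(n,B)]$.
\end{lemma}

\begin{proof}
We must show that the centraliser of $\EH(n,A)$ modulo $N$ contains
$E(n,R,B)$. It is normal by (C2). So it suffices to show that each
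$g\in L_{ij}(A)$ commutes modulo $N$ with each $t_{kl}(b)$, $b\in B$. By
Lemma~\ref{matrix} and the symmetry between $i$ and $j$, only the case
$(k,l)=(i,j)$ remains.
\par
Write $t_{ij}(b)=[x,y]$ with $x=t_{ih}(b)$, $y=t_{hj}(1)$ and $h\neq i,j$.
Lemma~\ref{matrix} gives ${}^gx\equiv x$ and ${}^gy=yz$, where
$z=[y^{-1},g]\in E(n,A)$. Since $x\in E(n,B)$, we have $[x,z]\in N$. Hence
\[ {}^g[x,y]\equiv[x,yz]=[x,y]\cdot{}^y[x,z]\equiv[x,y]. \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hats}]
Since $n\ge 4$, Lemma~\ref{central} allows us to write
$$ \EH(n,A)=E(n,R,A)\,L_{12}(A),\qquad \EH(n,B)=E(n,R,B)\,L_{34}(B). $$
By Lemma~\ref{mixed}, modulo $N$ the group $E(n,R,B)$ commutes with
$\EH(n,A)$, and $E(n,R,A)$ commutes with $\EH(n,B)$. The disjoint blocks
$L_{12}(A)$ and $L_{34}(B)$ commute. So $[\EH(n,A),\EH(n,B)]\le N$, and
the opposite inclusion is obvious.
\end{proof}

Theorem~\ref{main} is now completely proved.


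\section{The case $n=3$}

Only Lemma~\ref{hats} used the assumption $n\ge 4$. The following
substitute is enough for the induction.

\begin{lemma}\label{three}
For $n\ge 3$ one has
$$ \big[\EH(n,A),[E(n,C),E(n,D)]\big]=[E(n,A),E(n,C\circ D)]. $$
\end{lemma}

\begin{proof}
Put $B=C\circ D$ and $K=[E(n,C),E(n,D)]$. By Lemma~\ref{level} we have
$E(n,B)\le K\le\EH(n,B)$. So only $[\EH(n,A),K]\le N$ needs proof, and
Lemma~\ref{mixed}, with $A$ and $B$ interchanged, gives
\begin{equation}\label{star}
[E(n,R,A),K]\le N.
\end{equation}
The centraliser of $\EH(n,A)$ modulo $N$ is normal and contains $E(n,B)$.
By (C1) it suffices to show that it contains every
$[t_{ij}(c),t_{kl}(d)]$, $c\in C$, $d\in D$. Such a commutator lies in
$E(n,B)$ unless $(k,l)=(j,i)$. After renumbering the indices we are left
with $y=[t_{13}(c),t_{31}(d)]$. In view of Lemma~\ref{central} and
\eqref{star}, we only have to show that $y$ commutes with $L_{12}(A)$
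modulo $N$.
\par\smallskip
For a column $u=(u_1,u_2)^t$ over $C$ and a row $v=(v_1,v_2)$ over $D$ put
$$ Y(u,v)=[t_{13}(u_1)t_{23}(u_2),\,t_{31}(v_1)t_{32}(v_2)]\in K. $$
Let $u'$ and $v'$ be another such column and row, whose entries also lie
in $A$. Expand the commutators by \eqref{mult}. By \eqref{star}, the
transvections coming from $u'$ and $v'$, and the element $Y(u,v')$, commute
with $Y(u,v)$ modulo $N$. Hence
\begin{equation}\label{add}
Y(u'+u,v)\equiv Y(u,v)Y(u',v),\qquad Y(u,v'+v)\equiv Y(u,v)Y(u,v').
\end{equation}
\par
Now take $u=(c,0)^t$ and any $v$. By \eqref{add}, the maps
$$ \varphi(p)=Y(pu,v)N,\qquad \psi(p)=Y(u,vp)N $$
are homomorphisms from the additive group $M(2,A)$ of $2\times2$ matrices
over $A$ to $G/N$. Identify $g\in L_{12}(A)$ with its upper left corner
$e+p$, where $p\in M(2,A)$. Again by \eqref{add},
$$ {}^gY(u,vg)=Y(gu,v)\equiv Y(u,v)Y(pu,v),\qquad
Y(u,vg)\equiv Y(u,v)Y(u,vp). $$
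Therefore
\begin{equation}\label{crit}
[g,Y(u,vg)]\in N\quad\Longleftrightarrow\quad\varphi(p)=\psi(p).
\end{equation}
\par
We claim that $\varphi=\psi$. The group $M(2,A)$ is generated by the
matrices
$$ \begin{pmatrix}0&a\\0&0\end{pmatrix},\quad
\begin{pmatrix}0&0\\a&0\end{pmatrix},\quad
\begin{pmatrix}-a&a\\-a&a\end{pmatrix},\quad
\begin{pmatrix}0&0\\0&a\end{pmatrix},\qquad a\in A. $$
For $p$ of the first three types, $g=e+p$ equals $t_{12}(a)$, $t_{21}(a)$
and ${}^{t_{21}(1)}t_{12}(a)$, respectively. These elements lie in
$E(n,R,A)$, so $\varphi(p)=\psi(p)$ by \eqref{star} and \eqref{crit}. For
$p$ of the last type both values are trivial, since $pu=0$ and
$$ Y(u,vp)=[t_{13}(c),t_{32}(v_2a)]=t_{12}(cv_2a)\in E(n,BA)\le N. $$
This proves the claim, for every $v$.
\par
Finally, given $g\in L_{12}(A)$, choose $v=(d,0)g^{-1}$. Then $Y(u,vg)=y$,
and \eqref{crit} shows that $[g,y]\in N$.
\end{proof}

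\begin{theorem}\label{rank2}
The conclusion of Theorem~\ref{main} also holds for $n=3$.
\end{theorem}

\begin{proof}
In the induction of \S~4, the only step to be replaced is the inclusion
$[H',H'']\le[E(n,A),E(n,B)]$. We know that $H'\le\EH(n,A)$. If $s=m-1$,
then $H''=H_m\le E(n,R,B)$, and Lemma~\ref{mixed} applies. Otherwise, by
the induction hypothesis, $H''=[E(n,C),E(n,D)]$ with $C\circ D=B$, and
Lemma~\ref{three} applies.
\end{proof}


\section{Final remarks}

The results of \cite{VZ1} on which the original proof was based come out
here as by-products. Lemmas~\ref{conj} and~\ref{mixed} give
$$ [E(n,R,A),E(n,R,B)]=[E(n,A),E(n,B)],\qquad n\ge 3. $$
By Lemmas~\ref{level} and~\ref{central}, this group is central modulo
$E(n,R,A\circ B)$.
\par
Theorem~\ref{rank2} also removes a hypothesis from \cite{VZ4}, Theorem~3.
There the quotient $[E(n,A),E(n,B)]/E(n,A\circ B)$ is shown to be abelian
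when $n\ge 4$ or $R$ is quasi-finite. Put $K=[E(n,A),E(n,B)]$. For all
$n\ge 3$ and all $R$ we now have
$$ [K,K]=[E(n,A\circ B),E(n,A\circ B)]\le E(n,A\circ B)\le K, $$
so the quotient is always abelian.
\par
For Bak's unitary groups of degree $2n$ over arbitrary form rings, the
multiple commutator formula is proved in \cite{VZ5} for $n\ge 4$. Our
arguments concern only $\GL(n,R)$, but they suggest an approach to the
remaining case.

\begin{problem}
Find unitary analogues of the group $\EH(n,A)$ and of Lemma~\ref{three},
and use them to extend the formula of \cite{VZ5} to $n=3$.
\end{problem}


\noindent{\footnotesize Results in the papers of Vavilov and Zhang are
numbered as in the arXiv versions.}

\end{document}
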